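\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tourn}[1]{\vec{T}_{#1}}
\newcommand{\ttr}{r_{\mathrm{tr}}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\omro}{\omega_{\mathrm{ro}}}
\newcommand{\omao}{\omega_{\mathrm{ao}}}

\title[Maximum compressibility at high girth]
  {Maximum Compressibility at High Girth:\\ A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compressibility $\tau(H)$ of an acyclic oriented graph $H$ is the
smallest $n$ for which $H$ maps homomorphically to all $n$-vertex
tournaments.  If a longest directed path of $H$ has $p$ vertices, then
$\tau(H)$ is at most the tournament Ramsey number $r_{\mathrm{tr}}(p)$.
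Lyu proved that, for every $p\ge3$, equality is attained by connected graphs
of arbitrarily large girth whose absolute and relative oriented clique
numbers are three.  We give a short, self-contained proof of this theorem.
Starting from a path, we add arcs one at a time.  Each is chosen by the
pigeonhole principle to destroy a fixed proportion of the homomorphisms to an
extremal tournament.  The proof uses neither sparse incomparability nor
random graphs.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite \emph{oriented graphs}, that is, orientations of finite
simple graphs.  The simple graph underlying $H$ is $U(H)$, and $H$ is a
\emph{tournament} when $U(H)$ is complete.  We write $H\to T$ if there is a
\emph{homomorphism} from $H$ to $T$, a map $V(H)\to V(T)$ sending arcs to
arcs.

Let $H$ be nonempty and acyclic.  Its \emph{compressibility} $\tau(H)$ is the
smallest $n\ge1$ for which $H$ maps to all tournaments on $n$ vertices.  The
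notion is due to Valadkhan~\cite{Valadkhan2009}, and it takes the place of
the chromatic number in Tur\'an problems for oriented graphs.  Write $p(H)$
for the order of a longest directed path in $H$, and $\ttr(p)$ for the
smallest order that forces a tournament to contain the transitive tournament
$\tourn p$ on $p$ vertices.  Since $H\to\tourn{p(H)}$, we always have
\begin{equation}\label{eq:upper}
  \tau(H)\le\ttr(p(H)).
\end{equation}
The right-hand side is exponential in $p(H)$; see Erd\H{o}s and
Moser~\cite{ErdosMoser1964}.

Call two vertices \emph{linked} if a directed path with at most two arcs
leads from one of them to the other.  The \emph{relative oriented clique
number} $\omro(H)$ is the largest size of a set of pairwise linked vertices.
The \emph{absolute oriented clique number} $\omao(H)$ is defined in the same
way, except that the linking paths must stay inside the set.  In particular,
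$\omao(H)\le\omro(H)$.  Grzesik, Jaworska, Kielak, Novik, and
\'Slusarczyk~\cite{GrzesikEtAl2024} conjectured that, when either number is
bounded, \eqref{eq:upper} can be improved to a polynomial in $p(H)$.
Lyu~\cite[Theorem~1.1]{Lyu2026} showed that it cannot be improved at all.

\begin{theorem}[Lyu]\label{thm:main}
Let $p\ge3$ and $g\ge1$ be integers.  Some connected acyclic oriented graph
$H$ has
\[
  \girth(U(H))>g,\qquad \omao(H)=\omro(H)=3,
\]
and
\[
  p(H)=p,\qquad \tau(H)=\ttr(p).
\]
\end{theorem}

The purpose of this note is to give a simpler proof.  The main task is to
find, for a given $\tourn p$-free tournament $Q$, a graph of large girth that
maps to $\tourn p$ but not to $Q$.  Lyu does this in two ways.  The
first~\cite[Section~3]{Lyu2026} quotes the sparse incomparability theorem in
the form proved by Kun~\cite{Kun2013} with expanders; earlier probabilistic
versions are due to Ne\v{s}et\v{r}il and R\"odl~\cite{NesetrilRodl1989} and
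to Feder and Vardi~\cite{FederVardi1998}.  The
second~\cite[Section~4]{Lyu2026} carries out the probabilistic argument
directly.  A binomial tail estimate and a union bound show that every map
from a random layered graph to $Q$ violates many arcs.  A first-moment
estimate shows that there are few short cycles, and these are then destroyed.
Both proofs finish by extracting a suitable component.

We use one pigeonhole step instead.  Take $p$ vertices, one from each layer,
that are far from one another.  Every homomorphism to $Q$ fails on one of the
$\binom p2$ forward arcs that could be added among them.  Hence one of these
arcs destroys at least a $p^{-2}$ proportion of the homomorphisms, and it
closes no short cycle.  We repeat this until no homomorphism is left.  Nothing
is ever deleted, so connectivity and the value of $p(H)$ are secured by the
choice of the starting graph.

The ingredients have classical precedents.  Erd\H{o}s~\cite{Erdos1964}
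built hypergraphs with no proper two-coloring by choosing each edge to
destroy a fixed proportion of the surviving colorings.  Erd\H{o}s and
Lov\'asz~\cite{ErdosLovasz1975} ran such a greedy process under degree and
girth constraints, destroying large independent sets, and we follow their
scheme.  Ne\v{s}et\v{r}il and R\"odl~\cite{NesetrilRodl1978} had the idea of
making a choice inside each edge of a hypergraph of large girth, and our
$p$-tuples play the part of those edges.  The simplification comes from
combining these ideas: at each step a single $p$-tuple serves all
homomorphisms at once, so we need neither a density estimate nor an auxiliary
hypergraph.

Section~\ref{sec:preliminaries} records two elementary facts, and
Section~\ref{sec:greedy} proves Theorem~\ref{thm:main}.  No cited result is
used in the proof.  Section~\ref{sec:remarks} comments on the size of the
examples.

\section{Preliminaries}\label{sec:preliminaries}

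Degrees, distances, connectivity, and girth always refer to the underlying
graph, and a forest has infinite girth.  The number of homomorphisms from $G$
to $Q$ is denoted by $\hom(G,Q)$.

For $p\ge2$, a tournament on $2^{p-1}$ vertices has a vertex with at least
$2^{p-2}$ out-neighbors.  Induction inside this out-neighborhood gives the
well-known bound
\begin{equation}\label{eq:ramsey}
  \ttr(p)\le2^{p-1}.
\end{equation}

The next lemma is a variant of~\cite[Lemma~2.1]{Lyu2026}.  We need it only
for acyclic graphs, where it suffices to compare two paths.

\begin{lemma}\label{lem:clique}
An acyclic oriented graph $H$ of girth greater than $8$ has $\omro(H)\le3$.
\end{lemma}

\begin{proof}
Otherwise, list four pairwise linked vertices $x_1,x_2,x_3,x_4$ in
topological order.  The paths linking consecutive ones combine into a
directed path from $x_1$ to $x_4$ with between three and six arcs.  The path
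linking $x_1$ to $x_4$ has at most two arcs.  These two paths are distinct,
so their union contains an underlying cycle of length at most eight, a
contradiction.
\end{proof}

\section{Greedy high-girth realizations}\label{sec:greedy}

Fix $p\ge3$ and $g$.  Increasing $g$ only strengthens
Theorem~\ref{thm:main}, so assume $g\ge8$.  Let $Q$ be a $\tourn p$-free
tournament on $\ttr(p)-1$ vertices, and put
\[
  D=4p^4,\qquad n=2pD^g.
\]
Split $V=\{1,\ldots,pn\}$ into \emph{layers} $V_1,\ldots,V_p$ of size $n$,
where $V_i$ consists of the numbers congruent to $i$ modulo $p$.  An arc from
$V_i$ to $V_j$ is \emph{forward} if $i<j$.  Call an oriented graph on $V$
\emph{admissible} if all its arcs are forward, its maximum degree is at most
$D$, and its girth is greater than $g$.

\begin{lemma}\label{lem:step}
If $G$ is admissible and has fewer than $p^4n$ arcs, then one arc can be
added to $G$ so that the resulting graph $G'$ is admissible and
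\[
  \hom(G',Q)\le(1-p^{-2})\hom(G,Q).
\]
\end{lemma}

\begin{proof}
Choose $v_1\in V_1,\ldots,v_p\in V_p$ in turn, each of degree less than $D$
and at distance at least $g$ from those already chosen.  To see that this is
possible, note that fewer than $2p^4n/D=n/2$ vertices have degree $D$, and
that at most $1+D+\cdots+D^{g-1}<D^g$ vertices are at distance less than $g$
from any given vertex.  So fewer than $n/2+pD^g=n$ vertices are excluded at
each turn.  Adding any one arc $v_i\to v_j$ with $i<j$ now keeps the graph
admissible, since a cycle through the new arc has length at least $g+1$.

For every homomorphism $f\colon G\to Q$ there is a pair $i<j$ such that
$(f(v_i),f(v_j))$ is not an arc of $Q$.  Otherwise $f(v_1),\ldots,f(v_p)$
would be distinct and would form a copy of $\tourn p$.  There are fewer than
$p^2$ pairs, so some pair $i<j$ has this property for at least
$p^{-2}\hom(G,Q)$ homomorphisms.  Adding the arc $v_i\to v_j$ destroys all of
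these and creates no new ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the path $1,2,\ldots,pn$ with each edge directed toward the layer
of larger index.  It is admissible and has $pn-1$ arcs.  Put $m=(p-1)p^3n$.
As $pn-1+m<p^4n$, we can apply Lemma~\ref{lem:step} $m$ times in succession,
starting from $P$.  Let $H$ be the admissible graph obtained.
By~\eqref{eq:ramsey}, there are at most $2^{(p-1)pn}$ maps from $V$ to
$V(Q)$.  Using $1-x\le e^{-x}$, we get
\[
  \hom(H,Q)\le2^{(p-1)pn}(1-p^{-2})^m\le(2/e)^{(p-1)pn}<1.
\]
Thus $H$ maps neither to $Q$ nor to any of its subtournaments, and
$\tau(H)\ge\ttr(p)$.

All arcs of $H$ are forward, so $H\to\tourn p$.  Hence $H$ is acyclic,
$p(H)\le p$, and $\tau(H)\le\ttr(p)$.  Since $H$ contains $P$, it is
connected and contains the directed path $1\to2\to\cdots\to p$, so $p(H)=p$.
Finally, the subpath $1\to2\to3$ and Lemma~\ref{lem:clique} give
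$3\le\omao(H)\le\omro(H)\le3$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $g\ge8$, the graph constructed above satisfies
\[
  |V(H)|=2p^2(4p^4)^g,\qquad \Delta(U(H))\le4p^4.
\]
So a single example has order polynomial in $p$ for fixed $g$, and degree
polynomial in $p$ independently of $g$.  We chose the constants for ease of
checking.  Lyu's two random constructions~\cite[Theorem~4.1]{Lyu2026} give
better exponents for the two quantities separately: order $O_g(p^{3g-1})$
for $g\ge12$, and degree $O(p^2)$.  We do not recover those refinements.

In showing that $\hom(H,Q)=0$, we used only that $Q$ is a loopless digraph on
at most $2^{p-1}$ vertices containing no copy of $\tourn p$.  The complete
symmetric digraph on $p-1$ vertices is another such target.  With that
choice, the same lines produce a graph of girth greater than $g$ and chromatic
number $p$, and so reprove the theorem of Erd\H{o}s~\cite{Erdos1959} on girth
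and chromatic number.

\end{document}
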